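\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathcal{C}}
\def\X{\mathcal{X}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\s{\mathbf{s}}
\newcommand{\frechet}{Fr\'echet}
\newcommand{\dfd}{d_{dF}}
\newcommand{\df}{d_{F}}
\DeclareMathOperator*{\Cat}{Cat}
\DeclareMathOperator*{\Row}{Row}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\begin{document}

\title{Approximate Nearest Neighbor for Curves:\\ A Tight Space--Approximation Trade-off for Decision Trees}
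\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$(c,r)$-approximate near-neighbor} problem for curves asks to preprocess $n$ curves of $m$ vertices so that, for any query curve within \frechet\ distance $r$ of one of them, an input curve within distance $cr$ can be found. The published data structures with a constant factor $c$ pay a price that is superpolynomial in $m$. For $c>3$, the known lower bounds left open that the problem is no harder than near-neighbor search in $\ell_\infty^m$. There, decision trees of size $n^{O(\log m)}$ give a constant factor, and trees of polynomial size give the factor $O(\log\log m)$.

We show that curves are much harder, and we determine the trade-off. For every $c$ between a constant and $\Theta(\log m/\log\log m)$, the smallest decision tree with approximation factor $c$ under the discrete \frechet\ distance has size
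\[
n^{m^{\Theta(1/c)}}.
\]
In particular, the best factor attainable with size $n^{\polylog m}$ is $\Theta(\log m/\log\log m)$. The lower bound is unconditional. It holds for randomized trees that read up to $n^{1-\delta}$ bits per query, for curves on the real line, and for the continuous \frechet\ distance as well. It implies that a cell-probe data structure of polynomial size needs $m^{\Omega(1/c)}$ probes. The upper bound is attained by a deterministic data structure with $\poly(m,\log n)$ query time.

The same construction shows that embedding either \frechet\ distance into $\ell_\infty$ with distortion $c$ requires $2^{m^{\Omega(1/c)}}$ dimensions.
\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}
\newpage

\section{Introduction}

Finding a stored trajectory or time series that resembles a given one is a basic retrieval task, and the \frechet\ distance is a standard measure of resemblance. Let $\C$ be a set of $n$ curves with $m$ vertices in $\R^d$. In the \emph{$(c,r)$-approximate near-neighbor} problem for curves (ANNC), we preprocess $\C$ so that, whenever a query curve $Q$ is within distance $r$ of a curve of $\C$, we can report a curve of $\C$ within distance $cr$ of $Q$. We consider the discrete \frechet\ distance (DFD) and the continuous one. The central question in this area is how much approximation one must accept in order to avoid an exponential dependence on $m$.

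Indyk~\cite{Ind02} gave the first data structure for DFD. For a parameter $t$, it has approximation factor $O((\log m+\log\log n)^{t-1})$ and uses $O(m^2|X|)^{tm^{1/t}}n^{2t}$ space, where $X$ is the domain of the vertices. Driemel and Silvestri~\cite{DS17} used locality-sensitive hashing. In fixed dimension they obtain the factor $O(m)$ with near-linear space, or a constant factor with space and query time exponential in $m$. Emiris and Psarros~\cite{EP20} reached the factor $1+\eps$. Filtser, Filtser and Katz~\cite{FFK} then achieved this factor with $n\cdot O(1/\eps)^{md}$ space and a single dictionary lookup per query. Their paper is our starting point: we ask how far its space bound can drop when $1+\eps$ is relaxed to a large factor $c$.

For small factors the exponential dependence is well explained. Driemel and Psarros~\cite{DP21} proved cell-probe lower bounds for factors below $2$. Bringmann, Driemel, Nusser and Psarros~\cite{BDNP22} proved conditional lower bounds for factors below $3$. They point out that their method cannot pass $3$, because of an obstacle that the triangle inequality poses to such reductions (see also~\cite{Rub18}).

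Above $3$, the lower bounds that we know of are inherited from $\ell_\infty^m$, whose bounded subsets embed isometrically into DFD on the line. For $\ell_\infty^m$, Indyk~\cite{Ind01} constructed decision trees of size roughly $n^\rho$ with approximation factor $O(\log_\rho\log m)$. Andoni, Croitoru and P\u{a}tra\c{s}cu~\cite{ACP08} proved that this is optimal for deterministic decision trees; see~\cite{KP12,BK18} for further lower bounds. It was therefore possible that curves, too, admit trees of polynomial size with factor $O(\log\log m)$, and trees of size $n^{O(\log m)}$ with a constant factor.

\paragraph{Our results.}
We rule out both possibilities and find the correct trade-off for decision trees; see Table~\ref{tbl}. Below, $\gamma>0$ is an absolute constant, $\delta\in(0,1)$ is any constant, and $1\le c\le\gamma\log m/\log\log m$.

Our main result (Theorem~\ref{thm:lower}) is that a randomized decision tree for $(c,r)$-ANNC that reads at most $n^{1-\delta}$ bits per query has at least
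\[
n^{\delta m^{\gamma/c}}
\]
nodes. The tests at the nodes may be arbitrary. The bound holds for both \frechet\ distances, for one-dimensional curves with small integer coordinates, and for all $n$ with $m\le n\le 2^{\sqrt m}$. In the cell-probe model it says that polynomial space forces $\Omega(m^{\gamma/c})$ probes, even if a cell holds $\sqrt n$ bits (Corollary~\ref{cor:cell}). A structure that performs a constant number of lookups, like that of~\cite{FFK}, thus needs space exponential in a power of $m$ for every constant factor.

We complement this with a deterministic data structure for DFD that has approximation factor $4h+7$, space $n^{O(m^{1/h}\log m+d)}$, and query time $\poly(m,d)\log^2 n$ (Theorem~\ref{thm:upper}). It is a decision tree, so the exponent $m^{\Theta(1/c)}$ is tight (Corollary~\ref{cor:tight}).

Finally, we prove that an embedding of either \frechet\ distance into $\ell_\infty$ with distortion $c$ needs at least $2^{m^{\gamma/c}}$ dimensions (Theorem~\ref{thm:embed}).

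The lower bound concerns decision trees and the number of probes. It does not exclude polynomial space with a larger number of probes, such as $\poly(m)\cdot n^{\eps}$ lookups in separate hash tables, and we leave that regime open.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|p{5.3cm}|}
\hline
 & Space & Approx. & Comments\\ \hline\hline
Upper & $O(m^2|X|)^{tm^{1/t}}n^{2t}$ & $O((\log m+\log\log n)^{t-1})$ & deterministic, \cite{Ind02}\\ \cline{2-4}
 & $O(n\log n+mn)$ & $O(m)$ & randomized, \cite{DS17}\\ \cline{2-4}
 & $n\cdot O(1/\eps)^{md}$ & $1+\eps$ & one lookup, \cite{FFK}\\ \cline{2-4}
 & $n^{m^{O(1/c)}}$ & $c\ge 11$ & deterministic tree, Theorem~\ref{thm:upper}\\ \hline\hline
Lower & $n^{(\log m)^{\Omega(1/c)}}$ & $c=O(\log\log m)$ & deterministic trees, from $\ell_\infty$, \cite{ACP08}\\ \cline{2-4}
 & $n^{m^{\Omega(1/c)}}$ & $c$ & randomized trees, Theorem~\ref{thm:lower}\\ \hline
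\end{tabular}
\caption{\label{tbl}\small Bounds for ANNC under DFD in fixed dimension. In our rows, $c\le\gamma\log m/\log\log m$.}
\end{table}

\subsection{Related work}

Farach-Colton and Indyk~\cite{FI99} obtained near-neighbor data structures for the Hausdorff distance by embedding it into $\ell_\infty$ of moderate dimension. The lack of a similar embedding for the \frechet\ distance has been noted, for example in~\cite{DKS16}. Driemel and Krivo\v{s}ija~\cite{DK18} showed that projecting curves onto a random line can have distortion linear in $m$. Theorem~\ref{thm:embed} applies to all maps into $\ell_\infty$.

For the distance between two given curves, factors below $3$ require nearly quadratic time under SETH~\cite{Bri14,BOS19}. Larger constant factors are achievable in strongly subquadratic time~\cite{CHZ25,HO26}, and even in time $O(m^{1+\eps})$~\cite{HWZ26}. Those results compare a single pair of curves and are independent of ours.

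Our passage from a hard family of curves to a space bound follows the asymmetric communication approach of Miltersen, Nisan, Safra and Wigderson~\cite{MNSW98}. Its use for near neighbors, through expansion of the underlying metric, is developed in~\cite{AIP06,ACP08,PTW10}. What is new here is the family of curves.

\subsection{Technical ideas}

We encode a bit string $x$ as a curve $P_x$. There is a list of coordinate sets $R_a$, indexed by \emph{labels} $a$, and each coordinate belongs to at most a $1/k$ fraction of them. If $x$ and $y$ agree on some $R_a$, their curves are within distance $1$. If $x$ and $y$ are independent, their curves are very likely to be more than $c$ apart. A query algorithm does not know the label, so it must spend about $k$ bits describing the query in order to convey one bit about the neighbor. This leads to size $n^{\Omega(k)}$. The difficulty is to build such curves with only $(ck)^{O(c)}$ vertices. An ordinary OR gadget for the choice of $a$ cannot give a gap above $3$.

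The curves are nested from two gadgets. The first separates its parts by high vertices, which forces the $i$th part of one curve to be matched to the $i$th part of the other. Separators of this kind are common in hardness proofs for the \frechet\ distance~\cite{Bri14,BOS19}. The second is a long row of parts whose amplitude fades slowly to zero at both ends. Two such rows can be matched with a shift at cost $1$. Yet any matching of cost at most $c$ must match the middle part of one row to an entire part of the other. Comparing two curves thus becomes a game, in which one player chooses parts and the other chooses shifts.

We keep track of a graph whose vertices describe parts of curves. An edge with label $a$ joins two parts that may be matched when the strings agree on $R_a$. Each innermost part has one vertex whose height is a distance in this graph, so strings that agree on some $R_a$ automatically give close curves. To make independent strings far apart, we must eliminate every short path between two particular vertices of the graph.

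The shifts do this. By orienting the edges along shortest paths, we make the total shift along a shortest path a linear function of its label counts, with no cancellations. A few shifts then reveal the labels, by the classical recovery of a sparse vector from its power sums (as in syndrome decoding and set reconciliation~\cite{MTZ03}). Once a label $a$ is known, we inspect only coordinates in $R_a$, and the path must acquire an edge with another label. An amortized analysis shows that $O(c)$ rounds eliminate all paths of length at most $c$. Since every round multiplies the length of the curves by $\poly(ck)$, this linear bound is what makes the exponent tight.

The upper bound combines the recursive splitting of the query from~\cite{Ind02}, a halving argument in the spirit of~\cite{Ind01}, and rounding to a grid as in~\cite{FFK}. Each level of splitting adds a constant to the approximation factor instead of multiplying it.

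\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$, and $[n]=\{1,\dots,n\}$. A curve is a finite sequence of points in $\R^d$, called its vertices.

\begin{problem}[$(c,r)$-approximate near-neighbor for curves]
Preprocess curves $C_1,\dots,C_n$ with $m$ vertices each for the following queries. A query is a curve $Q$ with $m$ vertices. If some $C_i$ is within distance $r$ of $Q$, the answer must be an index $j$ such that $C_j$ is within distance $cr$ of $Q$. Otherwise any index is allowed.
\end{problem}

By scaling, we take $r=1$.

\paragraph{The \frechet\ distances.}
An alignment of $P=(p_1,\dots,p_{m_1})$ and $Q=(q_1,\dots,q_{m_2})$ is a sequence of index pairs from $(1,1)$ to $(m_1,m_2)$, in which each step increases one or both indices by $1$. The discrete distance $\dfd(P,Q)$ is the minimum, over alignments, of the largest $\|p_i-q_j\|_2$ among the pairs $(i,j)$ used. For the continuous distance, consecutive vertices are joined by segments, and $\df(P,Q)$ is the minimum of $\max_{\tau\in[0,1]}\|\alpha(\tau)-\beta(\tau)\|_2$ over continuous parametrizations $\alpha$ of $P$ and $\beta$ of $Q$ that may pause but never move backwards.

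Both distances satisfy the triangle inequality, neither is affected by repeating a vertex, and $\df\le\dfd$. For concatenations,
\begin{equation}\label{eq:concat}
\dfd(P_1P_2,\,Q_1Q_2)\le\max\{\dfd(P_1,Q_1),\dfd(P_2,Q_2)\}.
\end{equation}

\paragraph{Decision trees.}
The preprocessing produces a rooted tree in which the children of each node are numbered and each node holds a string of $w$ bits. The query algorithm starts at the root. Using the query and all the strings seen so far, it either moves to a child or stops and outputs an index. It has no other access to the input curves, and its computation is unrestricted.

The tree has \emph{size} $S$ if it always has at most $S$ nodes. It \emph{reads $b$ bits} if the strings on a path from the root always have total length at most $b$. In a randomized tree, the preprocessing and the query algorithm share a random string for free, and the answer is correct with probability at least $2/3$ for each input and query.

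A cell-probe data structure with $s$ cells of $w$ bits and $t$ probes yields a decision tree of size $(s+1)^t$ that reads $(t+1)w$ bits: let the $j$th child of every inner node hold cell $j$.

\paragraph{Entropy.}
For a random string $Y\in\{0,1\}^U$, let $\defi(Y)=|U|-H(Y)$. This is the relative entropy of $Y$ with respect to the uniform distribution. We write $Y_R$ for the restriction of $Y$ to $R\subseteq U$. A family $(R_a)$ of subsets of $U$ is \emph{$k$-thin} if each element of $U$ lies in $R_a$ for at most a $1/k$ fraction of the indices $a$. We use a standard form of Shearer's lemma~\cite{CGFS86}.

\begin{lemma}\label{lem:shearer}
If $(R_a)$ is $k$-thin and $a$ is uniform, then $\E_a\defi(Y_{R_a})\le\defi(Y)/k$.
\end{lemma}
\begin{proof}
Order $U$ and let $e_u=1-H(Y_u\mid Y_{<u})\ge0$. By the chain rule, $\defi(Y)=\sum_u e_u$. Conditioning on fewer coordinates cannot decrease entropy, so $\defi(Y_R)\le\sum_{u\in R}e_u$. Now average over $R=R_a$.
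\end{proof}

\section{A game on labeled graphs}\label{sec:game}

Fix an integer $c\ge1$ and a prime $p>4c$. The \emph{labels} are $0,1,\dots,p-1$. A \emph{labeled graph} consists of a vertex set $V$, which may be infinite, a symmetric relation $\sim_a$ on $V$ for each label $a$, a \emph{source} $o\in V$, and a \emph{target} $v\in V$. Loops are allowed. A \emph{route} is a walk
\[
o=z_0\sim_{a_1}z_1\sim_{a_2}\dots\sim_{a_j}z_j=v ,
\]
with a specified label on each of its edges.

\paragraph{The rules.}
The game starts from a single vertex, which is both source and target and has a loop of every label. In each round, the first player asks a \emph{question} $(B,f,\phi)$, where
\begin{enumerate}[(i)]
\item $B$ is a set of labels,
\item $f:V\to\Z$ changes by at most $1$ along every edge of the current graph, and
\item $\phi$ maps labels to $\{0,\dots,p-1\}$.
\end{enumerate}
The second player gives an arbitrary integer $s$ as the \emph{answer}. The next graph has vertex set $V\times\{0,1\}\times\Z$, source $(o,0,0)$ and target $(v,1,s)$. In it, $(z,g,\sigma)\sim_a(z',g',\sigma')$ holds if and only if
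\begin{equation}\label{eq:edge}
z\sim_a z',\qquad \sigma'-\sigma=\bigl(f(z')-f(z)\bigr)\phi(a),\qquad\text{and}\qquad (a\notin B\ \text{ or }\ g=g').
\end{equation}
This relation is symmetric.

Dropping the new coordinates turns a route into a route of the previous graph with the same labels. So the length of a shortest route never decreases. In the same way, a function $f$ as in (ii) can be regarded as a function on every later graph, where it still satisfies (ii). For a route $\Gamma$ and such a function $f$, define
\[
\nu_a(\Gamma,f)=\sum_{i\,:\,a_i=a}\bigl(f(z_i)-f(z_{i-1})\bigr).
\]
Its absolute value is at most the number of edges of $\Gamma$ with label $a$.

Suppose that the question $(B,f,\phi)$ received the answer $s$. Along any route $\Gamma$ of any later graph, the coordinate $g$ of that round goes from $0$ to $1$, and the coordinate $\sigma$ goes from $0$ to $s$. By~\eqref{eq:edge},
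\begin{enumerate}[(R1)]
\item $\Gamma$ has an edge whose label is not in $B$, and
\item $\sum_a\nu_a(\Gamma,f)\,\phi(a)=s$.
\end{enumerate}

\begin{lemma}\label{lem:game}
The first player has a deterministic strategy such that, whatever the answers, every question has $|B|\le4c$, and after $10c$ rounds there is no route with at most $c$ edges.
\end{lemma}
\begin{proof}
The strategy maintains a set $B$ of labels and an integer $\ell\ge0$, with the following invariant.
\begin{quote}
Every route has at least $\ell$ edges with labels in $B$, and at least one edge with a label outside $B$.
\end{quote}
The first question is $(\emptyset,0,0)$. By (R1), the invariant then holds with $B=\emptyset$ and $\ell=0$.

Let $t$ be the current length of a shortest route, with $t=\infty$ if there is none. As long as $t\le c$, we play a \emph{phase}. Put $u=t-\ell$; the invariant gives $1\le u\le c$. Let $f(z)=\min\{t,\dist(o,z)\}$, where $\dist$ is the graph distance at the start of the phase. We keep $t$, $u$ and $f$ fixed during the phase and write $\nu_a(\Gamma)$ for $\nu_a(\Gamma,f)$. Since $f$ is $0$ at the source and $t$ at the target, every route satisfies
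\begin{equation}\label{eq:total}
\sum_a\nu_a(\Gamma)=t .
\end{equation}
Call a route \emph{short} if it has fewer than $t+u$ edges. A short route has fewer than $t+u-\ell=2u$ edges with labels outside $B$, so
\begin{equation}\label{eq:sparse}
\sum_{a\notin B}|\nu_a(\Gamma)|<2u .
\end{equation}

\emph{Finding labels.} For $i=0,\dots,4u-1$, ask $(B,f,\phi_i)$, where $\phi_i(a)=0$ for $a\in B$ and $\phi_i(a)=a^i\bmod p$ otherwise (with $0^0=1$). Let $\Gamma,\Gamma'$ be short routes in the resulting graph, and let $\mu_a=\nu_a(\Gamma)-\nu_a(\Gamma')$ for $a\notin B$. By (R2),
\[
\sum_{a\notin B}\mu_a\,a^i\equiv0\pmod p\qquad(0\le i<4u).
\]
By~\eqref{eq:sparse}, fewer than $4u$ of the $\mu_a$ are nonzero. Vandermonde matrices on distinct elements of $\mathbb F_p$ are invertible, so every $\mu_a$ is divisible by $p$. As $|\mu_a|<4u<p$, every $\mu_a$ is zero.

Hence all short routes have the same vector $(\nu_a)_{a\notin B}$. Let $B'$ be the union of $B$ and the support of this vector, or $B'=B$ if there is no short route. By~\eqref{eq:sparse}, $|B'|<|B|+2u$.

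\emph{Counting edges.} Ask $(B',f,\phi)$, where $\phi$ is the indicator function of $B'$, and let $s$ be the answer. By (R1), every route now has an edge with a label outside $B'$. There are two cases.

If no short route remains, the length of a shortest route has grown by at least $u$. The invariant holds for $B'$ and the same $\ell$.

Otherwise, let $\Gamma$ be a short route. It projects to a short route of the preceding graph, so $\nu_a(\Gamma)=0$ for all $a\notin B'$. Then (R2) and~\eqref{eq:total} give $s=t$. Applying (R2) again, \emph{every} route $\Gamma'$, short or not, has $\sum_{a\in B'}\nu_a(\Gamma')=t$. It therefore has at least $t$ edges with labels in $B'$. The invariant holds for $B'$, with $\ell$ replaced by $t=\ell+u$.

\emph{The number of rounds.} A phase with parameter $u$ takes $4u+1\le5u$ rounds, adds fewer than $2u$ labels to $B$, and increases $t+\ell$ by at least $u$. Before the first phase, $t+\ell\ge1$. At the start of a phase with parameter $u$, we have $t+\ell=2t-u\le2c-u$. So the parameters of all phases sum to at most $2c-1$. It follows that $|B|\le 4c$ throughout, and that $t>c$ after at most $1+5(2c-1)\le10c$ rounds. In any remaining rounds, ask $(\emptyset,0,0)$.
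\end{proof}

\section{From the game to curves}\label{sec:curves}

All curves in this section lie on the real line, and $c$ and $p$ are as in Section~\ref{sec:game}.

\subsection{Two gadgets}

An \emph{$A$-curve} is a curve with integer vertices in $[0,A]$ whose first and last vertices equal $A$. Let $A^+=A+2c+1$. To \emph{truncate} a curve at $\kappa$ means to replace each value $y$ by $\min\{y,\kappa\}$.

\paragraph{Concatenation.}
For $A$-curves $P_1,\dots,P_N$, let
\[
\Cat_i P_i=(A^+,P_1,A^+,P_2,A^+,\dots,A^+,P_N,A^+).
\]

\paragraph{Fading row.}
Let $L\ge p(A^++1)$ be an integer, and let $P_{-L},\dots,P_L$ be $A$-curves. \emph{Block} $\sigma$ is obtained by truncating the vertices of $(A^+,P_\sigma,A^+)$ at
\[
\kappa_\sigma=\max\bigl\{0,\ A^+-\lfloor|\sigma|/p\rfloor\bigr\}.
\]
Let $W$ be the concatenation of blocks $-L,\dots,L$. The blocks with $|\sigma|\ge L-p$ are identically zero, so $W$ starts and ends at $0$. Let $\Row_\sigma P_\sigma$ be the reflected curve $A^+-W$.

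Both gadgets produce $A^+$-curves.

\begin{lemma}\label{lem:near}
Let $P_i,P'_i$ and $P_\sigma,P'_\sigma$ be $A$-curves.
\begin{enumerate}[(a)]
\item If $\dfd(P_i,P'_i)\le1$ for all $i$, then $\dfd(\Cat_i P_i,\Cat_i P'_i)\le1$.
\item Let $\Delta$ be an integer with $|\Delta|\le p$. If $\dfd(P_\sigma,P'_{\sigma+\Delta})\le1$ whenever both indices lie in $[-L,L]$, then $\dfd(\Row_\sigma P_\sigma,\Row_\sigma P'_\sigma)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from~\eqref{eq:concat}. For (b), consider the unreflected curves $W,W'$, and pair block $\sigma$ of $W$ with block $\sigma+\Delta$ of $W'$. We have $|\kappa_\sigma-\kappa_{\sigma+\Delta}|\le1$, and in general
\[
|\min\{y,\kappa\}-\min\{y',\kappa'\}|\le\max\{|y-y'|,|\kappa-\kappa'|\}.
\]
So paired blocks are within discrete distance $1$. Deleting the unpaired blocks only removes repetitions of the vertex $0$ at the ends of $W$ and $W'$, which does not change the distance. Now apply~\eqref{eq:concat}.
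\end{proof}

\begin{lemma}\label{lem:far}
Let $P_i,P'_i$ and $P_\sigma,P'_\sigma$ be $A$-curves.
\begin{enumerate}[(a)]
\item If $\df(\Cat_{i\in[N]} P_i,\Cat_{i\in[N]} P'_i)\le c$, then $\df(P_i,P'_i)\le c$ for all $i$.
\item If $\df(\Row_\sigma P_\sigma,\Row_\sigma P'_\sigma)\le c$, then $\df(P_0,P'_s)\le c$ for some integer $s\in[-L,L]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=A+c+\frac12$. A \emph{valley} of a polygonal curve is a maximal portion that lies strictly below $\theta$, provided that it contains neither endpoint of the curve.

Let $\alpha,\beta$ be parametrizations of two curves with $|\alpha-\beta|\le c$. Suppose that $(A^+,P,A^+)$ occurs as a run of consecutive vertices of the first curve, where $P$ is an $A$-curve. Let $\tau_1<\tau_2$ be times at which $\alpha$ is at these two vertices $A^+$. At both times, $\beta\ge A^+-c>\theta$. While $\alpha$ traverses $P$, we have $\beta\le A+c<\theta$. So the traversal of $P$ takes place inside a time interval $I\subseteq(\tau_1,\tau_2)$ during which $\beta$ traverses exactly one valley. On $I$, the function $\min\{\alpha,A\}$ is a parametrization of $P$, because $\alpha\ge A$ on the two edges adjacent to $P$. Truncation does not increase distances. Hence $P$ is within continuous distance $c$ of that valley truncated at $A$.

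For (a), the curve $\Cat_i P'_i$ has exactly $N$ valleys, and the $i$th one truncated at $A$ is $P'_i$, up to parametrization. The intervals $I$ obtained for $P_1,\dots,P_N$ are disjoint and occur in this order. So they correspond to all $N$ valleys, in order.

For (b), we again use the unreflected curves $W,W'$. Block $0$ of $W$ is $(A^+,P_0,A^+)$. In $W'$, the blocks with $\kappa_\sigma>\theta$ are consecutive, and each has the form $(\kappa_\sigma,P'_\sigma,\kappa_\sigma)$ with $P'_\sigma$ unchanged. The other blocks lie below $\theta$ and form a prefix and a suffix of $W'$, so they contribute no valley. Thus every valley of $W'$, truncated at $A$, is one of the curves $P'_s$.
\end{proof}

\subsection{The construction}

Let $k\ge2$ be an integer, and choose the prime $p$ with $4ck<p\le8ck$. Put
\[
h=10c,\qquad A_j=c+1+j(2c+1),\qquad L=p(A_{3h}+1).
\]
Fix the strategy of Lemma~\ref{lem:game}. A \emph{history} is a sequence $\s$ of at most $h$ answers, each an integer in $[-L,L]$. We write $\s s$ for $\s$ followed by $s$. A history determines a labeled graph $G_\s$, with source $o_\s$ and target $v_\s$. If $|\s|<h$, it also determines the next question $(B_\s,f_\s,\phi_\s)$. Let $\mathcal H$ be the set of histories of length less than $h$, and let $\lambda=\lceil\log|\mathcal H|\rceil+1$.

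\paragraph{The curves.}
Let $x\in\{0,1\}^{\mathcal H\times[\lambda]}$, so that $x$ assigns a $\lambda$-bit word $x_\s$ to each $\s\in\mathcal H$. For every history $\s$ and every vertex $z$ of $G_\s$, we define an $A_{3(h-|\s|)}$-curve $P_x(\s,z)$. If $|\s|=h$, let
\[
P_x(\s,z)=\bigl(c+1,\ \min\{c+1,\dist(o_\s,z)\},\ c+1\bigr),
\]
where the distance is taken in $G_\s$. If $|\s|<h$, let
\begin{equation}\label{eq:rec}
P_x(\s,z)=\Cat_{(q,e)\in[\lambda]\times\{0,1\}}\ \ \Row_{-L\le\sigma\le L}\ \ \Cat_{-L\le s\le L}\ P_x\bigl(\s s,\ (z,\ x_{\s,q}\oplus e,\ \sigma)\bigr),
\end{equation}
with the pairs $(q,e)$ in a fixed order.

\begin{claim}\label{clm:near}
Let $a$ be a label, and suppose that $x_\s=y_\s$ for every $\s\in\mathcal H$ with $a\in B_\s$. Then $\dfd(P_x(\s,z),P_y(\s,z'))\le1$ for every history $\s$ and every edge $z\sim_a z'$ of $G_\s$.
\end{claim}
\begin{proof}
We use induction on $h-|\s|$. If $|\s|=h$, the claim holds because the truncated distance from the source changes by at most $1$ along an edge.

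Let $|\s|<h$ and fix $(q,e)$. Put $g=x_{\s,q}\oplus e$, $g'=y_{\s,q}\oplus e$, and $\Delta=(f_\s(z')-f_\s(z))\phi_\s(a)$. Then $|\Delta|<p$, and $g=g'$ if $a\in B_\s$. By~\eqref{eq:edge},
\[
(z,g,\sigma)\sim_a(z',g',\sigma+\Delta)\quad\text{in } G_{\s s},\quad\text{for all }\sigma\text{ and }s.
\]
By induction and Lemma~\ref{lem:near}(a), the inner concatenation with index $\sigma$ for $x$ is within distance $1$ of the one with index $\sigma+\Delta$ for $y$. Lemma~\ref{lem:near}(b) gives the same bound for the two rows with index $(q,e)$. Lemma~\ref{lem:near}(a) then gives it for the whole curves.
\end{proof}

\begin{claim}\label{clm:far}
Suppose that $x_\s\ne y_\s$ for every $\s\in\mathcal H$. Then $\df(P_x(\s,o_\s),P_y(\s,v_\s))>c$ for every history $\s$.
\end{claim}
\begin{proof}
We use the same induction. If $|\s|=h$, then $\dist(o_\s,v_\s)>c$ by Lemma~\ref{lem:game}. The two curves are $(c+1,0,c+1)$ and $(c+1,c+1,c+1)$, which are at distance $c+1$.

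Let $|\s|<h$, and suppose that the distance is at most $c$. Choose $q$ with $x_{\s,q}\ne y_{\s,q}$, and let $e=x_{\s,q}$. By Lemma~\ref{lem:far}(a), the two rows with index $(q,e)$ are within distance $c$. By Lemma~\ref{lem:far}(b), the inner concatenation with index $\sigma=0$ for $x$ is within distance $c$ of the one with some index $\sigma=s$ for $y$. Apply Lemma~\ref{lem:far}(a) to these two concatenations, at the position of this same $s$. We get
\[
\df\bigl(P_x(\s s,(o_\s,0,0)),\ P_y(\s s,(v_\s,1,s))\bigr)\le c .
\]
The two graph vertices here are $o_{\s s}$ and $v_{\s s}$, which contradicts the induction hypothesis.
\end{proof}

\paragraph{Repetition.}
For an integer $T\ge1$, let $U=[T]\times\mathcal H\times[\lambda]$. A string $x\in\{0,1\}^U$ consists of $T$ strings $x^1,\dots,x^T$ of the above kind. With $o$ the single vertex of the initial graph and $\emptyset$ the empty history, define
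\[
P_x=\Cat_{j\in[T]}P_{x^j}(\emptyset,o),\qquad R_a=\{(j,\s,q)\in U:\ a\in B_\s\}.
\]
Each coordinate lies in at most $4c$ of the $p$ sets $R_a$, so the family is $k$-thin.

If $x$ and $y$ agree on $R_a$, then $\dfd(P_x,P_y)\le1$. This follows from Claim~\ref{clm:near}, applied to the loop $o\sim_a o$, and from Lemma~\ref{lem:near}(a).

Now fix $x$ and let $y$ be uniform. Independently for each $j$, the pair $x^j,y^j$ satisfies the hypothesis of Claim~\ref{clm:far} with probability at least $1-|\mathcal H|2^{-\lambda}\ge\frac12$. Since $o_\emptyset=v_\emptyset=o$, one such $j$ suffices for $\df(P_x,P_y)>c$, by Lemma~\ref{lem:far}(a).

\paragraph{The number of vertices.}
Applied to $N$ curves with $M\ge3$ vertices each, either gadget produces at most $2NM$ vertices. We have $L=O(c^3k)$ and $\lambda=O(c\log L)$. So each of the $10c$ levels of~\eqref{eq:rec} multiplies the number of vertices by $(ck)^{O(1)}$. All vertices lie in $[0,A_{3h+1}]$, and $A_{3h+1}=O(c^2)$. This proves the main geometric statement of the paper.

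\begin{theorem}\label{thm:encoding}
There is an absolute constant $K\ge1$ with the following property. For all integers $c\ge1$, $k\ge2$ and $T\ge1$, there are a finite set $U$, a $k$-thin family $(R_a)$ of subsets of $U$, and curves $P_x$ for $x\in\{0,1\}^U$, each with at most $T(ck)^{Kc}$ vertices in $\{0,1,\dots,O(c^2)\}$, such that:
\begin{enumerate}[(i)]
\item if $x$ and $y$ agree on some $R_a$, then $\df(P_x,P_y)\le\dfd(P_x,P_y)\le1$;
\item for every $x$, all but a $2^{-T}$ fraction of the strings $y$ satisfy $\dfd(P_x,P_y)\ge\df(P_x,P_y)>c$.
\end{enumerate}
\end{theorem}

\section{The lower bound}\label{sec:lower}

\paragraph{The hard distribution.}
Take the curves of Theorem~\ref{thm:encoding}. In the \emph{null} distribution, the strings $y,x_1,\dots,x_n\in\{0,1\}^U$, an index $i\in[n]$ and a label $a$ are uniform and independent. The \emph{planted} distribution is obtained from it by overwriting $x_i$ with $y$ on the coordinates in $R_a$. In both cases the input curves are $P_{x_1},\dots,P_{x_n}$ and the query is $P_y$.

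\begin{lemma}\label{lem:planted}
For every $M>1$, a deterministic decision tree of size $S$ that reads $b$ bits outputs $i$ under the planted distribution with probability at most
\[
\frac1n+\frac{1+\log(Sn)/k}{\log M}+M\sqrt{b/n}.
\]
\end{lemma}
\begin{proof}
Write $\mathbf x=(x_1,\dots,x_n)$. The \emph{transcript} $\Pi$ lists the strings read, the numbers of the children chosen, and the output. The pairs $(y,\mathbf x)$ with a given transcript form a product set. Indeed, the query algorithm must make the listed choices upon seeing the listed strings, which is a condition on $y$. The tree must hold the listed strings along the listed path, which is a condition on $\mathbf x$.

All information quantities below refer to the null distribution. For fixed $\mathbf x$, the transcript is determined by the last node and the output. For fixed $y$, it is determined by the bits read, and these range over a prefix-free set of strings of length at most $b$. Since $y,x_1,\dots,x_n$ are independent,
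\begin{equation}\label{eq:info}
I(y;\Pi)\le H(\Pi\mid\mathbf x)\le\log(Sn),\qquad
\sum_{j=1}^n I(x_j;\Pi)\le I(\mathbf x;\Pi)\le H(\Pi\mid y)\le b .
\end{equation}

Fix $i$, $a$, and a transcript $\pi$ that occurs. Under the null distribution conditioned on $\Pi=\pi$, let $F$ and $G$ be the densities of $y_{R_a}$ and $(x_i)_{R_a}$ with respect to the uniform distribution on $\{0,1\}^{R_a}$. In the planted distribution, once the common value $z$ of these two restrictions is given, $y$ and $\mathbf x$ are independent and otherwise uniform. The product structure and Bayes' rule give
\begin{equation}\label{eq:ratio}
\Pr_{\rm planted}[\Pi=\pi\mid i,a]=\Pr_{\rm null}[\Pi=\pi]\cdot\E_z[F(z)G(z)],
\end{equation}
where $z$ is uniform. Keeping only the $z$ with $F(z)\le M$, we get
\[
\E_z[FG]\ \ge\ 1-\E_z[F\cdot\mathbf 1_{F>M}]-M\,\E_z[\max\{0,1-G\}].
\]

We bound the averages of the two subtracted terms over $(\pi,i,a)$ drawn from the null distribution. Since $F\log F\ge-1$,
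\[
\E_z[F\cdot\mathbf 1_{F>M}]\le\frac{1+\E_z[F\log F]}{\log M}=\frac{1+\defi(y_{R_a}\mid\Pi=\pi)}{\log M}.
\]
We have $\E_\pi\defi(y\mid\Pi=\pi)=I(y;\Pi)$. By Lemma~\ref{lem:shearer} and~\eqref{eq:info}, the first term therefore averages to at most $(1+\log(Sn)/k)/\log M$.

Next, $\E_z[\max\{0,1-G\}]$ is the total variation distance of $(x_i)_{R_a}$ from uniform, given $\Pi=\pi$. By Pinsker's inequality it is at most $\sqrt{\defi(x_i\mid\Pi=\pi)}$. By concavity and~\eqref{eq:info}, this averages to at most $\sqrt{b/n}$.

Under the null distribution, the output differs from $i$ with probability $1-1/n$. Sum~\eqref{eq:ratio} over the transcripts whose output is not $i$, and average over $i$ and $a$. The planted probability that the output is not $i$ is then at least $1-1/n$ minus the averages of the two terms.
\end{proof}

\paragraph{Choice of parameters.}
Let $\gamma=1/(36K)$. Let $m$ be large, and let $c$ be a real number with $1\le c\le\gamma\log m/\log\log m$, so that $m^{\gamma/c}\ge\log m$. We apply Theorem~\ref{thm:encoding} with $\bar c$ in place of $c$, where
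\begin{equation}\label{eq:param}
\bar c=\lceil2c\rceil\le3c,\qquad k=\lceil16\,m^{\gamma/c}\rceil,\qquad T\le3\sqrt m .
\end{equation}
Then $\bar ck\le m^{3\gamma/c}$, so each curve has at most $Tm^{9K\gamma}\le3m^{3/4}\le m$ vertices. We repeat its last vertex until it has exactly $m$.

Now let $m\le n\le2^{\sqrt m}$ and $T=\lceil2\log n\rceil$. Consider a randomized tree for $(c,1)$-ANNC that has size $S$ and reads $n^{1-\delta}$ bits. Fix its random string so that it is correct with probability at least $2/3$ on the planted distribution.

The curve $P_{x_i}$ is always within distance $1$ of the query. With probability at least $1-n2^{-T}\ge1-1/n$, every other input curve is at distance more than $c$. So the tree outputs $i$ with probability at least $2/3-1/n$.

Suppose that $\log(Sn)\le\frac18\delta k\log n$. Lemma~\ref{lem:planted} with $M=n^{\delta/4}$ bounds the same probability by
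\[
\frac1n+\frac4{\delta\log n}+\frac12+n^{-\delta/4},
\]
which is a contradiction for large $m$. Hence $S\ge n^{2\delta m^{\gamma/c}-1}$. Since $\delta m^{\gamma/c}\ge1$ for large $m$, our main result follows.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\gamma>0$ such that the following holds for every $\delta\in(0,1)$ and all $m\ge m_0(\delta)$. Let $1\le c\le\gamma\log m/\log\log m$ and $m\le n\le2^{\sqrt m}$. Every randomized decision tree for $(c,1)$-ANNC, under the discrete or the continuous \frechet\ distance, that reads at most $n^{1-\delta}$ bits has size at least
\[
n^{\delta m^{\gamma/c}}.
\]
This holds even for one-dimensional curves with vertices in $\{0,1,\dots,O(c^2)\}$.
\end{theorem}

The simulation described in Section~\ref{sec:prelim} transfers the bound to the cell-probe model.

\begin{corollary}\label{cor:cell}
In the setting of Theorem~\ref{thm:lower}, consider a randomized data structure with $s$ cells of $w$ bits that makes $t$ probes per query, where $(t+1)w\le n^{1-\delta}$. Then
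\[
t\log(s+1)\ge\delta\,m^{\gamma/c}\log n .
\]
In particular, if $s=n^{O(1)}$ and $w\le\sqrt n$, then $t=\Omega(m^{\gamma/c})$.
\end{corollary}

For the last statement, take $\delta=1/4$. If $(t+1)w>n^{3/4}$, then already $t+1>n^{1/4}\ge m^{\gamma/c}$.

\section{A matching data structure under DFD}\label{sec:upper}

Let the curves lie in $\R^d$, and let $n,m\ge2$. In this section $h$ is any integer with $1\le h\le\log m$, and $k=\lceil m^{1/h}\rceil$. Then $k\ge2$ and $m\le k^h\le2^hm\le m^2$.

For $0\le i\le h$, cut the query into consecutive \emph{pieces of level $i$} with $k^i$ vertices each, except that the last piece may be shorter. A piece of level $i\ge1$ consists of at most $k$ pieces of level $i-1$. The only piece of level $h$ is the query itself.

We use the grid with edge length $1/\sqrt d$. Every point is within distance $1/2$ of a grid point. By a standard volume estimate (see~\cite{FFK}), a ball of radius $2$ contains $2^{O(d)}$ grid points.

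\paragraph{The data structure.}
We describe the structure for a nonempty set $\X\subseteq\C$, starting with $\X=\C$. A \emph{subcurve} is a contiguous range of vertices of a specified curve of $\X$. There are at most $m^2|\X|$ subcurves.

For $i=0,\dots,h$ in turn, we define a set of curves called \emph{candidates}, and select some of them as \emph{centers}. The candidates of level $0$ are the grid points within distance $2$ of a vertex of a curve of $\X$. The candidates of level $i\ge1$ are the concatenations of between $1$ and $k$ centers of level $i-1$.

For a candidate $Z$ of level $i$, let $N(Z)$ be the set of subcurves within discrete distance $2i+2$ of $Z$. A subcurve is \emph{covered} at level $i$ if it belongs to $N(Z')$ for a center $Z'$ of that level. Let $\X(Z)$ be the set of curves of $\X$ that have an uncovered subcurve in $N(Z)$. Initially the level has no centers. As long as some candidate $Z$ has $|\X(Z)|>|\X|/2$, we make it a center and update the sets. Each such step covers more than $|\X|/2$ new subcurves, so there are fewer than $2m^2$ centers per level.

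We store all the centers. With each center of level $h$ we store the index of a curve of $\X$ within distance $2h+4$ of it, if there is one. For each candidate $Z$ of each level whose final set $\X(Z)$ is nonempty, we build the structure for $\X(Z)$ recursively. These children are kept in a balanced search tree. The key of a child is the grid point $Z$, or the level of $Z$ together with the numbers of the centers that form it.

\paragraph{The query algorithm.}
We process the pieces level by level, and try to assign a center to each. The candidate of a piece of level $0$ is its nearest grid point. The candidate of a higher piece is the concatenation of the centers assigned to its parts.

Consider a piece of level $i$ with candidate $Z$. If some center of level $i$ is within distance $2i+3$ of the piece, we assign it. Otherwise, we restart the whole query in the structure for $\X(Z)$. If a center is assigned to the piece of level $h$, we return the index stored with it. Whenever a required child or index is missing, we return an arbitrary index.

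\paragraph{Correctness.}
Suppose that $C\in\X$ and $\dfd(C,Q)\le1$. Restricting an optimal alignment shows that each piece is within distance $1$ of a subcurve of $C$. In particular, the nearest grid point of a vertex of $Q$ is within distance $2$ of a vertex of $C$, so it is indeed a candidate.

A piece of level $i$ is within distance $2i+1$ of its candidate $Z$. This is clear for $i=0$, and follows from~\eqref{eq:concat} for $i\ge1$. So the corresponding subcurve of $C$ belongs to $N(Z)$. If no center of level $i$ is within distance $2i+3$ of the piece, then this subcurve is uncovered. Hence $C\in\X(Z)$, and restarting does not lose $C$.

Since $|\X(Z)|\le|\X|/2$, there are at most $\log n$ restarts. Eventually, $Q$ is assigned a center within distance $2h+3$. This center is within distance $2h+4$ of $C$, so it has a stored index. The returned curve is within distance $4h+7$ of $Q$.

\paragraph{Storage space and query time.}
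A curve of $\X$ belongs to at most $M=m2^{O(d)}+h(2m^2+1)^k$ of the sets $\X(Z)$. The sizes of all the sets in the recursion therefore sum to at most
\[
n\sum_{0\le j\le\log n}M^j=n^{O(k\log m+d)}.
\]
The time and space spent on one set $\X$ are polynomial in $|\X|$, $M$ and $d$.

At each visited set, a query computes $\poly(m)$ discrete distances between curves with at most $m^2$ vertices. It then searches a balanced tree of depth $O(\log n+k\log m+d)$. As in~\cite{FFK}, we count arithmetic and rounding operations at unit cost.

\begin{theorem}\label{thm:upper}
For every integer $1\le h\le\log m$, the $(4h+7,r)$-ANNC problem under DFD in $\R^d$ has a deterministic data structure with $n^{O(m^{1/h}\log m+d)}$ space and preprocessing time, and $\poly(m,d)\cdot\log^2n$ query time.
\end{theorem}

The data structure is a decision tree in the sense of Section~\ref{sec:prelim}. Suppose that $d=1$, that the vertices lie in $\{0,\dots,m\}$, and that $n\ge m^{12}$. Then a node holds $O(m^4\log n)$ bits and the depth is $O(m\log^2n)$, so the tree reads at most $\sqrt n$ bits for large $m$.

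\begin{corollary}\label{cor:tight}
Let $m$ be large and $m^{12}\le n\le2^{\sqrt m}$. Consider decision trees, deterministic or randomized, that read at most $\sqrt n$ bits and solve $(c,1)$-ANNC under DFD for curves with vertices in $\{0,\dots,m\}$.
\begin{enumerate}[(i)]
\item For $11\le c\le\gamma\log m/\log\log m$, the minimum size of such a tree is $n^{m^{\Theta(1/c)}}$.
\item For every constant $\beta\ge3$, the best factor attainable with size $n^{(\log m)^\beta}$ is $\Theta(\log m/\log\log m)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), Theorem~\ref{thm:lower} with $\delta=1/2$ gives the exponent $\frac12m^{\gamma/c}\ge m^{\gamma/(2c)}$. In Theorem~\ref{thm:upper}, take $h=\lfloor(c-7)/4\rfloor\ge c/15$. Since $\log m\le m^{1/c}$, the exponent is $O(m^{16/c})\le m^{17/c}$.

For (ii), Theorem~\ref{thm:lower} with $c=\frac{\gamma}{\beta+1}\cdot\frac{\log m}{\log\log m}$ gives the exponent $\frac12(\log m)^{\beta+1}$. Theorem~\ref{thm:upper} with $h=\lceil\log m/\log\log m\rceil$ gives the exponent $O(\log^2m)$.
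\end{proof}

\section{Embeddings into $\ell_\infty$}\label{sec:embed}

Let $d_*$ be either $\df$ or $\dfd$. A map $\Psi$ from a set of curves to $\R^D$ has distortion at most $c$ if, after scaling,
\[
d_*(P,Q)/c\le\|\Psi(P)-\Psi(Q)\|_\infty\le d_*(P,Q)\qquad\text{for all }P,Q.
\]
Take the curves of Theorem~\ref{thm:encoding} with the parameters~\eqref{eq:param} and $T=2$. Most pairs of these curves are far apart, but any two large sets of them are close.

\begin{claim}\label{clm:sets}
If $X,Y\subseteq\{0,1\}^U$ both have density at least $2^{-k/3}$, then $\dfd(P_x,P_y)\le1$ for some $x\in X$ and $y\in Y$.
\end{claim}
\begin{proof}
Let $x$ and $y$ be uniform in $X$ and $Y$, so that $\defi(x),\defi(y)\le k/3$. By Lemma~\ref{lem:shearer}, some label $a$ has $\defi(x_{R_a})+\defi(y_{R_a})\le2/3$. The projections of $X$ and $Y$ to $R_a$ then both have density more than $1/2$, so they intersect. Now apply Theorem~\ref{thm:encoding}(i).
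\end{proof}

Let $\Psi$ have distortion at most $c$, and let $\mu_j$ be a median of the $j$th coordinate of $\Psi(P_x)$ for uniform $x$. At least half of the strings have this coordinate at most $\mu_j$. By Claim~\ref{clm:sets}, less than a $2^{-k/3}$ fraction have it above $\mu_j+1$. Symmetrically, less than a $2^{-k/3}$ fraction have it below $\mu_j-1$.

If $D\le2^{k/3-2}$, then at least half of the strings satisfy $\|\Psi(P_x)-\mu\|_\infty\le1$. Any two of these have $d_*(P_x,P_y)\le2c\le\bar c$, contrary to Theorem~\ref{thm:encoding}(ii). Since $k/3-2\ge m^{\gamma/c}$, we have proved the following.

\begin{theorem}\label{thm:embed}
Let $m$ be large and $1\le c\le\gamma\log m/\log\log m$. Consider the one-dimensional curves with $m$ vertices in $\{0,1,\dots,O(c^2)\}$, under the discrete or the continuous \frechet\ distance. Every embedding of these curves into $\ell_\infty^D$ with distortion at most $c$ has $D\ge2^{m^{\gamma/c}}$. In particular, dimension $2^{\polylog m}$ forces distortion $\Omega(\log m/\log\log m)$.
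\end{theorem}

\end{document}
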